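\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title{A short proof of the Poisson threshold for non-stationary product measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\nu$ be the law of a sequence of independent signs, the $n$th of which has bias $\gamma_n$. Hochman and Paviato showed that the rate $\log^{-1/2}n$ is the threshold for $\nu$-almost every sequence to be simply Poisson generic. We give a short, self-contained proof. Convergence comes from a linear recursion for the generating function of the word counts, without the Chen--Stein method or McDiarmid's inequality. Non-convergence comes from Chebyshev's inequality and Fatou's lemma.
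\end{abstract}

\section{Introduction}

Normality, in the sense of Borel~\cite{Bor09}, tests the randomness of a sequence $x\in\{-1,1\}^{\N}$ against words of a fixed length. A finer test, due to Rudnick, uses words so long that each is expected to be seen only once. Choose $W_k$ uniformly from $\{-1,1\}^k$ and put
\[
  M_k^x=\#\{1\le j\le 2^k : x_j\ldots x_{j+k-1}=W_k\}.
\]
The sequence $x$ is called \textit{simply Poisson generic} if, for every integer $n\ge0$,
\[
  \lim_{k\to\infty}\P(M_k^x=n)=\frac{1}{e\,n!}.
\]

Peres and Weiss proved that a sequence of fair coin tosses almost surely has this property; their argument is recorded in~\cite{ABM23}. For explicit constructions see~\cite{BS23}, for exponentially mixing invariant measures see~\cite{ABCMPW26}, and for pattern counts in biased strings see~\cite{KP25}.

Hochman and Paviato~\cite{HP26} asked how much the coins may be biased. Given $\gamma_n\in(-1/2,1/2)$, let
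\[
  \nu=\prod_{n=1}^\infty\nu_n,\qquad \nu_n(\{\pm1\})=\tfrac12\pm\gamma_n.
\]
They showed that, for any $\delta>0$, $\nu$-a.e.\ $x$ is simply Poisson generic when $\gamma_n=O(\log^{-(1/2+\delta)}n)$, and $\nu$-a.e.\ $x$ fails to be so when $\gamma_n=\log^{-(1/2-\delta)}n$ for all large $n$. Our purpose is to give a simpler proof. It yields the following statement, which contains both of theirs.

\begin{thm}\label{thm:main}
If $\gamma_n\sqrt{\log n}\to0$, then $\nu$-almost every $x$ is simply Poisson generic. If $\gamma_n\sqrt{\log n}\to+\infty$, then $\nu$-almost every $x$ is \textbf{not} simply Poisson generic.
\end{thm}

The convergence proof in~\cite{HP26} follows the two-stage scheme of Peres and Weiss. One first averages over $x$ and estimates the three error terms of a Chen--Stein bound~\cite{BHJ92}, and then returns to individual sequences by McDiarmid's inequality~\cite{McD89}. We instead read the subwords of $x$ from left to right and follow the generating function of the counts. Up to an error, each subword multiplies it by $1-(1-t)2^{-k}$, so that $2^k$ subwords produce $e^{t-1}$. The errors have small conditional means and, once centered, are orthogonal at distance $k$ or more. This gives almost sure convergence directly. For non-convergence, a count of the subwords with non-positive sum replaces the product estimates and the central limit theorem used in~\cite{HP26}.

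\begin{remark}
Several ingredients are borrowed. Following a random process through its conditional increments is the idea of the differential equation method~\cite{Wor95}. The treatment of overlapping subwords in Lemma~\ref{lem:drift} is a conditional version of the observation in~\cite[proof of Lemma~1]{ABM23}. The distance $\epsilon_j$ defined below is also the key quantity in~\cite{HP26}; we estimate it by the standard $\chi^2$ bound. The obstruction in Section~\ref{sec:non}, that about half of all words are too unbalanced to appear, is the one found in~\cite{HP26}. No result of these papers is used in the proof.
\end{remark}

Section~\ref{sec:setup} fixes notation. Sections~\ref{sec:conv} and~\ref{sec:non} prove the first and second halves of Theorem~\ref{thm:main}, respectively.

\section{Setup and notation}\label{sec:setup}

Write $\Omega=\{-1,1\}$. The symbol $\P$ always refers to the choice of $W_k$ with $x$ held fixed, while $\E$ and ``almost surely'' refer to $\nu$. Let $\F_j$ be the $\sigma$-algebra generated by $x_1,\dots,x_j$, with $\F_0$ trivial.

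Given $k$, set $N=2^k$ and call
\[
  X_j=x_j\ldots x_{j+k-1}\in\Omega^k
\]
the $j$th \textit{window}. It is $\F_{j+k-1}$-measurable and independent of $\F_{j-1}$. The distance of its law from the uniform one is
\[
  \epsilon_j=\sum_{\omega\in\Omega^k}\bigl|\nu(X_j=\omega)-1/N\bigr|\le2.
\]
For $\omega\in\Omega^k$ let
\[
  S_j(\omega)=\#\{1\le i\le j: X_i=\omega\},
\]
so that $S_j=0$ for $j\le0$ and $M_k^x=S_N(W_k)$. We usually omit the dependence on $k$ from the notation, and all limits are taken as $k\to\infty$.

\section{Convergence to Poisson}\label{sec:conv}

In this section $\gamma_n\sqrt{\log n}\to0$. We shall prove the following.

\begin{prop}\label{prop:gf}
For each $t\in(0,1)$, almost surely $\sum_{n\ge0}\P(M_k^x=n)\,t^n\to e^{t-1}$.
\end{prop}

This implies the first half of Theorem~\ref{thm:main}. Indeed, for almost every $x$ the convergence holds at all rational $t\in(0,1)$. For such an $x$, any limit point $(p_n)_{n\ge0}$ of the sequences $(\P(M_k^x=n))_{n\ge0}$ in the compact space $[0,1]^{\N\cup\{0\}}$ satisfies $\sum_np_nt^n=e^{t-1}$ at these $t$, by dominated convergence. Hence $p_n=1/(e\,n!)$ for all $n$.

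\subsection{A recursion for the generating function}

Fix $t\in(0,1)$ and define
\[
  G_j=\frac1N\sum_{\omega\in\Omega^k}t^{S_j(\omega)}.
\]
Then $G_0=1$, and $G_N$ is the series in Proposition~\ref{prop:gf}. Reading the window $X_j$ raises the count of the word $X_j$ by one and changes no other count. Thus, for $j\ge1$,
\begin{equation}\label{eq:step}
  G_j=G_{j-1}-\frac{1-t}{N}\,t^{S_{j-1}(X_j)}.
\end{equation}
Put
\[
  \rho=1-\frac{1-t}{N},\qquad D_j=G_{j-1}-t^{S_{j-1}(X_j)}\in[-1,1].
\]
Then~\eqref{eq:step} reads $G_j=\rho\,G_{j-1}+(1-t)D_j/N$. Iterating, and writing $a_j=(1-t)\rho^{N-j}\in[0,1]$ and $Y_j=D_j-\E[D_j\mid\F_{j-1}]$, we obtain
\[
  G_N=\rho^N
  +\underbrace{\frac1N\sum_{j=1}^Na_j\,\E[D_j\mid\F_{j-1}]}_{A_k}
  +\underbrace{\frac1N\sum_{j=1}^Na_jY_j}_{B_k}.
\]
Since $\rho^N\to e^{t-1}$, it remains to show that $A_k$ and $B_k$ tend to zero almost surely.

\subsection[]{$A_k\to0$}

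\begin{lem}\label{lem:drift}
For every $j\ge1$ we have $\bigl|\E[D_j\mid\F_{j-1}]\bigr|\le\epsilon_j+2k/N$.
\end{lem}

\begin{proof}
Fix $x_1,\dots,x_{j-1}$. This determines $S_{j-k}$ and $G_{j-k}$, and makes $D_j$ a function of $X_j$ alone, say $D_j=\phi(X_j)$ with $\phi:\Omega^k\to[-1,1]$. We compare $\phi$ with
\[
  \psi(\omega)=G_{j-k}-t^{S_{j-k}(\omega)},
\]
whose average over $\Omega^k$ is zero by the definition of $G_{j-k}$.

By~\eqref{eq:step}, $|G_{j-1}-G_{j-k}|\le k/N$. Moreover, $S_{j-1}(X_j)=S_{j-k}(X_j)$ unless $X_j=X_{j-d}$ for some $1\le d<\min\{j,k\}$. For a given $d$ this equation says that $x_n=x_{n-d}$ for $n=j,\dots,j+k-1$, which determines the letters of $X_j$ one after another. So there is a set $E\subseteq\Omega^k$ of fewer than $k$ words such that
\[
  |\phi-\psi|\le k/N+\mathbf 1_E.
\]
The average of $\phi$ over $\Omega^k$ is therefore at most $2k/N$ in absolute value. Since $X_j$ is independent of $\F_{j-1}$, we have $\E[D_j\mid\F_{j-1}]=\sum_\omega\nu(X_j=\omega)\phi(\omega)$, which differs from that average by at most $\epsilon_j$.
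\end{proof}

The decay of $(\gamma_n)$ is needed only now. By the Cauchy--Schwarz inequality and the independence of the letters,
\begin{equation}\label{eq:chi}
  \epsilon_j^2\le N\sum_{\omega\in\Omega^k}\bigl(\nu(X_j=\omega)-1/N\bigr)^2
  =\prod_{n=j}^{j+k-1}(1+4\gamma_n^2)-1,
\end{equation}
where we used $2(\frac12+\gamma_n)^2+2(\frac12-\gamma_n)^2=1+4\gamma_n^2$. Our hypothesis gives $\gamma_n^2=o(1/k)$ uniformly in $n\ge\sqrt N=2^{k/2}$, so $\epsilon_j\to0$ uniformly in $j\ge\sqrt N$. Bounding the other $\epsilon_j$ by $2$, we get from Lemma~\ref{lem:drift} that
\[
  |A_k|\le\frac{2k}{N}+\frac{2}{\sqrt N}+\sup_{j\ge\sqrt N}\epsilon_j\longrightarrow0.
\]

\subsection[]{$B_k\to0$}

The variable $Y_i$ is $\F_{i+k-1}$-measurable and $\E[Y_j\mid\F_{j-1}]=0$, so $\E[Y_iY_j]=0$ whenever $j\ge i+k$. Fewer than $2kN$ pairs $1\le i,j\le N$ have $|i-j|<k$, and $|Y_j|\le2$. Hence
\[
  \E[B_k^2]\le\frac{4\cdot2kN}{N^2}=\frac{8k}{2^k}.
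\]
It follows that $\sum_kB_k^2$ has finite expectation, so $B_k\to0$ almost surely. This proves Proposition~\ref{prop:gf}.\qed

\begin{remark}
The same argument covers the extensions of the convergence result mentioned in~\cite[Remark~1.2]{HP26}. For an alphabet of $b$ letters with $\nu_n(\{\ell\})=1/b+\gamma_n^{(\ell)}$ and $\max_\ell|\gamma_n^{(\ell)}|\sqrt{\log n}\to0$, take $N=b^k$. The factors in~\eqref{eq:chi} become $1+b\sum_\ell(\gamma_n^{(\ell)})^2$, and the rest is unchanged.

For the point process $\sum_j\mathbf 1_{\{X_j=W_k\}}\delta_{j/N}$, take $L\in\N$ and a continuous $f\ge0$ supported in $[0,L]$. Put $t_j=e^{-f(j/N)}$, replace $t^{S_j(\omega)}$ by $\prod_{i\le j,\,X_i=\omega}t_i$, and let $j$ run up to $LN$. Then $G_{LN}$ is the Laplace functional at $f$, and~\eqref{eq:step} holds with $1-t_j$ in place of $1-t$. The estimates above give, almost surely,
\[
  G_{LN}=\prod_{j=1}^{LN}\Bigl(1-\frac{1-t_j}{N}\Bigr)+o(1)
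  \longrightarrow\exp\Bigl(-\int_0^\infty(1-e^{-f(s)})\,ds\Bigr).
\]
As $G_{LN}$ is $L$-Lipschitz in $f$ for the uniform norm, one null set serves for all $f$. So for almost every $x$ the Laplace functionals converge to that of the Poisson process of unit intensity.
\end{remark}

\section{Non-convergence}\label{sec:non}

Now suppose that $\gamma_n\sqrt{\log n}\to+\infty$. A simply Poisson generic $x$ has $\P(M_k^x=0)\to1/e<1/2$, so the second half of Theorem~\ref{thm:main} follows from the next proposition.

\begin{prop}
Almost surely, $\limsup_{k\to\infty}\P(M_k^x=0)\ge1/2$.
\end{prop}

\begin{proof}
Let
\[
  \Omega^k_-=\Bigl\{\omega\in\Omega^k:\sum_{i=1}^k\omega_i\le0\Bigr\},
  \qquad
  T_k=\frac1N\,\#\{1\le j\le N:X_j\in\Omega^k_-\}.
\]
By symmetry $\Omega^k_-$ contains at least $N/2$ words, and at most $NT_k$ of them occur among $X_1,\dots,X_N$. Thus, for every $x$,
\begin{equation}\label{eq:missing}
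  \P(M_k^x=0)\ge\tfrac12-T_k.
\end{equation}

Let $\beta_k=\min\{\gamma_n:\sqrt N\le n\le2N\}$, so that $\beta_k\sqrt k\to+\infty$ by hypothesis. For large $k$ and $\sqrt N\le j\le N$, the sum of the letters of $X_j$ has mean at least $2k\beta_k>0$ and variance at most $k$. Chebyshev's inequality gives $\nu(X_j\in\Omega^k_-)\le1/(4k\beta_k^2)$, and so
\[
  \E[T_k]\le\frac1{\sqrt N}+\frac1{4k\beta_k^2}\longrightarrow0.
\]
By Fatou's lemma, $\liminf_kT_k=0$ almost surely. Together with~\eqref{eq:missing}, this proves the proposition.
\end{proof}

\end{document}
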